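# ADJACENT TRANSFERS AND MAJORANT LATTICE DESIGNS

Claude

*Autonomous unpublished manuscript*

This note gives a short, self-contained proof of the main theorem of Zhang, Fang, Li and Sudjianto, which identifies the majorant balanced lattice designs with those optimal under every convex kernel and bounds each Schur-$\psi$ criterion from below. The argument repeats one move: at the point where two sequences of partial sums are furthest apart, one unit passes between neighboring entries. No result of majorization theory is assumed.

*AMS subject classification.* 62K15, 26D15.

*Key words and phrases.* Balanced design, convex kernel, majorization, pairwise coincidence, transfer.

**1. Introduction.** Fractional factorial, supersaturated and uniform designs are traditionally ranked by different criteria. Zhang, Fang, Li and Sudjianto [12] related several of these to convex functions of the coincidences between runs. Their main result, Theorem 1 of [12], consists of an equivalence and a lower bound. They derive both from the characterization of majorization by convex functions, due to Hardy, Littlewood and Pólya [6] and Karamata [9], which they quote without proof. The bound extends a lemma of Dey and Mukerjee [2]. One may ask how little is needed to prove the theorem from the definitions.

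The substantial step is that majorization implies every convex inequality. It is usually proved by the transfers of Muirhead [11], by summation by parts [3, 8] or by decomposing the kernel [5, 6]; see [10] for a full treatment. We use transfers, but allow the moving vector to become unsorted. Each transfer can then be made between neighbors and changes a single partial sum, so the usual verification that majorization is preserved disappears. The idea of descending through unsorted vectors is borrowed from the theory of weights of Lie algebras ([7], Section 13.4, Lemma B).

Section 2 states the theorem and illustrates the move on a small example. Section 3 compares the argument with the classical ones, and the Appendix contains the two proofs. Throughout, $\mathbb N=\{0,1,2,\ldots\}$, and a *convex kernel* is any convex function $\psi:\mathbb R_+\to\mathbb R$.

**2. Majorization by adjacent transfers.** A *balanced lattice design* $\mathbf X\in\mathscr U(n,q^s)$ is an $n\times s$ matrix, $n\ge2$, in each column of which each of $q$ levels occurs $n/q$ times. The *coincidence* of two rows is the number of columns in which they agree. The coincidences of the $m=n(n-1)/2$ pairs of rows form the *PC-vector* $\boldsymbol\beta(\mathbf X)\in\mathbb N^m$. Each column contributes $q\binom{n/q}{2}$ agreements, which proves the following count from [12].

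LEMMA 1. *For every $\mathbf X\in\mathscr U(n,q^s)$, the entries of $\boldsymbol\beta(\mathbf X)$ add up to the integer $sq\binom{n/q}{2}=m\bar\beta$, where $\bar\beta=\frac{s(n-q)}{q(n-1)}$.*

Put $\theta=\lfloor\bar\beta\rfloor$ and $f=\bar\beta-\theta$. For $\mathbf x,\mathbf y\in\mathbb N^m$, with entries taken in the order given, define the *gaps*

$$g_k=\sum_{r=1}^k(x_r-y_r),\qquad k=0,1,\ldots,m,$$

so that $g_0=0$. The majorization relation $\mathbf u\preceq\mathbf v$ means that the nondecreasing rearrangements $\mathbf x$ of $\mathbf u$ and $\mathbf y$ of $\mathbf v$ satisfy

$$g_k\ge0\quad\text{for all }k,\qquad g_m=0. \tag{2.1}$$

For a convex kernel $\psi$, write $\Psi(\mathbf x)=\sum_{r=1}^m\psi(x_r)$. The *Schur-$\psi$ criterion* of a design is $\Psi(\mathbf X;\psi)=\Psi(\boldsymbol\beta(\mathbf X))$.

DEFINITION 1 ([12]). Let $\mathscr D\subseteq\mathscr U(n,q^s)$ be any set of competing designs. A design $\mathbf X\in\mathscr D$ is

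1. *majorant* when $\boldsymbol\beta(\mathbf X)\preceq\boldsymbol\beta(\mathbf Y)$ for every $\mathbf Y\in\mathscr D$;
2. *Schur-$\psi$ optimal* when $\Psi(\mathbf X;\psi)\le\Psi(\mathbf Y;\psi)$ for every $\mathbf Y\in\mathscr D$.

We need just one consequence of convexity:

$$\psi(a+1)+\psi(b-1)\le\psi(a)+\psi(b)\qquad\text{for integers }0\le a<b. \tag{2.2}$$

Indeed, with $\lambda=1/(b-a)$ we have $a+1=(1-\lambda)a+\lambda b$ and $b-1=\lambda a+(1-\lambda)b$, and the two convexity inequalities add up to (2.2). Thus moving one unit from a larger entry to a smaller one never increases $\Psi$. Repeating this move gives the next lemma, in which $\mathbf y$ need not be sorted.

LEMMA 2. *If $\mathbf x,\mathbf y\in\mathbb N^m$ satisfy* (2.1) *and $\mathbf x$ is nondecreasing, then $\Psi(\mathbf x)\le\Psi(\mathbf y)$ for every convex kernel.*

EXAMPLE 1. In $\mathscr U(4,2^4)$, let $\mathbf X$ have rows $0000,0011,1101,1110$ and let $\mathbf Y$ have rows $0000,0011,1100,1111$. Their sorted PC-vectors are $\mathbf x=(1,1,1,1,2,2)$ and $\mathbf y=(0,0,2,2,2,2)$. At each step in Table 1, $k$ is the first position of the largest gap, and one unit moves from $y_{k+1}$ to $y_k$. Two of the intermediate vectors are unsorted, and none of them has to come from a design.

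TABLE 1. *Four adjacent transfers lead from $\mathbf y$ to $\mathbf x$*

| Current $\mathbf y$ | $(g_1,\ldots,g_6)$ | $k$ | $\sum y_r^2$ |
|---|---|---|---|
| $(0,0,2,2,2,2)$ | $(1,2,1,0,0,0)$ | 2 | 16 |
| $(0,1,1,2,2,2)$ | $(1,1,1,0,0,0)$ | 1 | 14 |
| $(1,0,1,2,2,2)$ | $(0,1,1,0,0,0)$ | 2 | 14 |
| $(1,1,0,2,2,2)$ | $(0,0,1,0,0,0)$ | 3 | 14 |
| $(1,1,1,1,2,2)$ | $(0,0,0,0,0,0)$ | | 12 |

THEOREM 1 ([12], Theorem 1). *A design in $\mathscr D\subseteq\mathscr U(n,q^s)$ is majorant exactly when it is Schur-$\psi$ optimal for all convex kernels $\psi$. Moreover, every $\mathbf Y\in\mathscr U(n,q^s)$ and every convex kernel $\psi$ satisfy*

$$\Psi(\mathbf Y;\psi)\ \ge\ m(1-f)\psi(\theta)+mf\psi(\theta+1). \tag{2.3}$$

Equality holds in (2.3) whenever all coincidences lie in $\{\theta,\theta+1\}$, that is, for the equidistant and weak equidistant designs of [12]. Lemma 2 and (2.3) use nothing about $\psi$ beyond (2.2). They therefore also cover the combinatorial kernels $\binom bj$, $j\ge1$, of [12], whose increments $\binom b{j-1}$ are nondecreasing on $\mathbb N$.

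**3. Comparison with classical proofs.** The simplification lies in Lemma 2, which gives both the forward implication and the bound. The other two devices in the Appendix are standard [10]: testing with a hinge function, and deducing majorization from a single change of sign. The bound alone also has a familiar short proof, by comparing $\psi$ with the line that interpolates it at $\theta$ and $\theta+1$. Cohn and Zhao [1] develop such interpolation bounds for codes.

3.1. *Sorted transfers.* The usual form of Muirhead's argument [10, 11] keeps both vectors sorted. It selects two indices $i<j$, in general far apart, and a transfer between them changes all of $g_i,\ldots,g_{j-1}$. One must show that none of these becomes negative, and either preserve or restore the order. For real vectors the corresponding verification occupies much of the proof; see [4], Theorem 4.2, for a recent account. In Lemma 2 one index is chosen, the only gap that changes is the largest, and there is no order to maintain.

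3.2. *Summation by parts and kernel decomposition.* The proof in [3, 8] introduces the divided differences of $\psi$ between $x_r$ and $y_r$, with a provision for $x_r=y_r$. It shows that they are monotone in $r$ and then applies Abel's identity. The proof in [5, 6] shows that majorization implies the inequality for hinge or absolute-value kernels. It then expresses a general kernel, on the relevant points, as an affine function plus a nonnegative combination of these.

Lemma 2 needs no slopes, summation identity or representation of $\psi$. The classical proofs are already short, so the saving is a modest one, and against summation by parts it is in ingredients more than in length. Those proofs also treat real vectors. Ours is confined to integer vectors, the only ones that occur in Theorem 1.

3.3. *Saturated sets of weights.* The closest argument known to us is Lemma B in Section 13.4 of Humphreys [7]. It reaches a dominant weight from a higher weight by subtracting one simple root at a time, without requiring the intermediate weights to be dominant. In type $A$ these steps are adjacent unit transfers. There the root is found from the positivity of an inner product. Here it is read off from the largest gap, and the descent is applied to convex sums. No result of [7] is used below.

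## APPENDIX

PROOF OF LEMMA 2. We use induction on the nonnegative integer $g_1+\cdots+g_m$. If it is zero, then $\mathbf y=\mathbf x$. Otherwise let $k$ be the first index at which the gap is largest. Then $g_k\ge1$, so $0<k<m$. The inequalities $g_{k-1}<g_k$ and $g_{k+1}\le g_k$ give

$$y_k<x_k\le x_{k+1}\le y_{k+1}.$$

Form $\mathbf y'\in\mathbb N^m$ by moving one unit from $y_{k+1}$ to $y_k$. This lowers $g_k$ by one and changes no other gap. Hence $\Psi(\mathbf x)\le\Psi(\mathbf y')$ by induction, and $\Psi(\mathbf y')\le\Psi(\mathbf y)$ by (2.2). □

PROOF OF THEOREM 1. For $\mathbf X,\mathbf Y\in\mathscr D$, let $\mathbf x$ and $\mathbf y$ be their PC-vectors in nondecreasing order. If $\mathbf X$ is majorant, then (2.1) holds, and Lemma 2 gives $\Psi(\mathbf X;\psi)\le\Psi(\mathbf Y;\psi)$ for every $\mathbf Y$ and every convex kernel.

Conversely, suppose that $\mathbf X$ is optimal for every convex kernel. Given $\mathbf Y$ and $1\le k\le m$, take the convex kernel $\psi(b)=\max(y_k-b,0)$. Since $\mathbf y$ is nondecreasing,

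$$\sum_{r=1}^k(y_k-x_r)\ \le\ \Psi(\mathbf x)\ \le\ \Psi(\mathbf y)\ =\ \sum_{r=1}^k(y_k-y_r).$$

Thus $g_k\ge0$, and $g_m=0$ by Lemma 1. So $\mathbf X$ is majorant.

For the bound, let $\mathbf y$ be the nondecreasing PC-vector of any $\mathbf Y\in\mathscr U(n,q^s)$. Let $\mathbf x$ now consist of $m(1-f)$ entries $\theta$ followed by $mf$ entries $\theta+1$. By Lemma 1, $mf=m\bar\beta-m\theta$ is an integer and $g_m=0$. The increment $g_r-g_{r-1}=x_r-y_r$ is nonnegative while $y_r\le\theta$ and nonpositive once $y_r\ge\theta+1$. The gaps therefore rise weakly from $g_0=0$ and then fall weakly to $g_m=0$, so (2.1) holds. Lemma 2 gives $\Psi(\mathbf x)\le\Psi(\mathbf y)$, which is (2.3). □

## REFERENCES

[1] COHN, H. and ZHAO, Y. (2014). Energy-minimizing error-correcting codes. *IEEE Trans. Inform. Theory* **60** 7442–7450. arXiv:1212.1913.

[2] DEY, A. and MUKERJEE, R. (1999). *Fractional Factorial Plans*. Wiley, New York.

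[3] FUCHS, L. (1947). A new proof of an inequality of Hardy–Littlewood–Pólya. *Mat. Tidsskr. B* 53–54.

[4] GARCIA, S. R., MASHREGHI, J., PTAK, M. and ROSS, W. T. (2026). Unitarily invariant norms. arXiv:2609.02837.

[5] GRINBERG, D. (2008). Generalizations of Popoviciu's inequality. arXiv:0803.2958.

[6] HARDY, G. H., LITTLEWOOD, J. E. and PÓLYA, G. (1929). Some simple inequalities satisfied by convex functions. *Messenger Math.* **58** 145–152.

[7] HUMPHREYS, J. E. (1972). *Introduction to Lie Algebras and Representation Theory*. Springer, New York.

[8] KADELBURG, Z., ĐUKIĆ, D., LUKIĆ, M. and MATIĆ, I. (2005). Inequalities of Karamata, Schur and Muirhead, and some applications. *The Teaching of Mathematics* **8** 31–45.

[9] KARAMATA, J. (1932). Sur une inégalité relative aux fonctions convexes. *Publ. Math. Univ. Belgrade* **1** 145–148.

[10] MARSHALL, A. W. and OLKIN, I. (1979). *Inequalities: Theory of Majorization and Its Applications*. Academic Press, New York.

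[11] MUIRHEAD, R. F. (1903). Some methods applicable to identities and inequalities of symmetric algebraic functions of $n$ letters. *Proc. Edinburgh Math. Soc.* **21** 144–157.

[12] ZHANG, A., FANG, K.-T., LI, R. and SUDJIANTO, A. (2005). Majorization framework for balanced lattice designs. *Ann. Statist.* **33** 2837–2853.
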